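# Codes With Almost Constant Amplitude for Multicode CDMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** A code of length $2^m$ for multicode CDMA has constant amplitude if its peak-to-average power ratio (PAPR) equals $1$. The known upper bounds on the rate of such codes rest on exact divisibility and do not apply once the PAPR exceeds $1$. We prove bounds that hold in a neighborhood of $1$. A quaternary code with PAPR at most $1+2^{-t}$ has rate at most $C\exp(-c\min\{t^2/m,\sqrt m\})$, which tends to zero as soon as $t/\sqrt m\to\infty$. A binary code with PAPR at most $1+\varepsilon$ has rate $O(\varepsilon^{2/3}\log(2/\varepsilon)+2^{-\sqrt m/4})$. Conversely, for every fixed $\varepsilon>0$ there are asymptotically good codes with PAPR at most $1+\varepsilon$. Their rate is proportional to $\varepsilon$ in the quaternary case and to $\varepsilon^2$ in the binary case.

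## I. Introduction

In multicode code-division multiple access (MC-CDMA), the symbols of a word of length $n=2^m$ modulate the rows of a Walsh–Hadamard matrix, and the rows are added. The resulting signal can have large peaks, which are costly to amplify. Its PAPR lies between $1$ and $n$, and one wants to know how much rate must be given up to bring it close to $1$.

Wada [1] and Paterson [2] observed that the binary words with PAPR $1$ are the bent functions, and built codes from them. Schmidt [3] developed the quaternary theory. He constructed quaternary constant-amplitude codes for every $m$, and proved that for $m>2$ each such code has rate less than
$$2^{1-m}\sum_{j=0}^{\lceil m/2\rceil}\binom mj=1+o(1).$$
Potapov's bound on the number of bent functions [4] lowers this to $11/16+o(1)$. The largest known constant-amplitude codes come from Haugland's count of bent squares [5] and have rate of order $m2^{-m/2}$.

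Both upper bounds use the fact that a bent function has algebraic degree at most about $m/2$. This property can be destroyed by changing a single symbol, which alters the PAPR by only $O(2^{-m/2})$. The bounds therefore say nothing about codes whose PAPR is merely close to $1$.

In this paper we weaken the hypothesis of Schmidt's bound and strengthen its conclusion. Theorem 5.3 shows that the rate of quaternary codes tends to zero whenever their PAPR is at most $1+2^{-t}$ with $t/\sqrt m\to\infty$. The rate is at most $C2^{-c\sqrt m}$ for $t\ge m^{3/4}$, a range that includes constant-amplitude codes. For binary codes, Theorem 4.1 covers every PAPR that tends to $1$, however slowly. Theorem 6.3 shows that any fixed allowance $\varepsilon$ in the PAPR buys a positive rate and a positive relative distance. In the binary case these results determine the best asymptotic rate as $\varepsilon^{\Theta(1)}$.

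Our main idea is to regard a codeword together with its rounded signal as a short vector in a lattice. The symmetries of the Walsh–Hadamard matrix prevent this lattice from having dense sublattices. Such a lattice has few short vectors, by the reverse Minkowski theorem of Regev and Stephens-Davidowitz [6] and its recent sharpening by Letwin, Reis, and Rothvoss [7]. The signal of a quaternary word lies near a circle rather than near a finite set, and this calls for an additional arithmetic argument.

Section II fixes the notation, and Section III collects what we need about lattices. The upper bounds for binary and quaternary codes are proved in Sections IV and V. Section VI gives codes of positive rate, and Section VII lists the questions that remain open.

## II. System Model and Problem Statement

Let $F$ be the binary field. Vectors of length $n=2^m$ are indexed by $F^m$, and $\mathrm{wt}$ denotes Hamming weight. Let $H$ be the matrix with entries $(-1)^{u\cdot x}$, let $\chi_u$ be its $u$th column, and put $U=H/\sqrt n$. The matrix $U$ is symmetric and orthogonal.

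A *binary word* is a function $f:F^m\to\mathbb Z_2$, and a *quaternary word* is a function $f:F^m\to\mathbb Z_4$. With $\omega=-1$ or $\omega=i$, respectively, the transmitted signal and its PAPR are
$$\widehat f(u)=\sum_{x\in F^m}\omega^{f(x)}(-1)^{u\cdot x},\qquad \mathrm{PAPR}(f)=\frac1n\max_u|\widehat f(u)|^2 .$$
The PAPR of a code $\mathcal C$ is the largest PAPR of its words, and its rate is $R(\mathcal C)=n^{-1}\log|\mathcal C|$. We study $R_2(m,\varepsilon)$ and $R_4(m,\varepsilon)$, the largest rates of binary and quaternary codes of length $2^m$ with PAPR at most $1+\varepsilon$. If there is no such code, the rate is taken to be $0$.

Throughout, $\log$ has base $2$ and $\|\cdot\|$ is the Euclidean norm. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

Two elementary facts are used repeatedly. By Parseval's identity, the numbers $|\widehat f(u)|^2/n-1$ sum to zero. Hence $\mathrm{PAPR}(f)\le1+\varepsilon$ implies
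$$\sum_u\Big|\,|\widehat f(u)|^2/n-1\Big|\le2\varepsilon n. \tag{1}$$
Also, at most $2^K\binom{d+K}{K}$ vectors in $\mathbb Z^d$ have $\ell_1$-norm at most $K$. So for $0<\eta\le1$,
$$\log\big|\{w\in\mathbb Z^d:\|w\|_1\le\eta d\}\big|\le Cd\,\eta\log(2/\eta). \tag{2}$$

## III. Lattices With Few Short Vectors

The determinant of a lattice is its covolume in its own linear span. For a nonzero lattice $\Lambda$, put
$$\mu(\Lambda)=\min_M\,(\det M)^{1/\operatorname{rk}M},$$
where $M$ ranges over the nonzero sublattices of $\Lambda$.

The first lemma and its corollary are weak forms of results of Letwin, Reis, and Rothvoss [7]. We claim no novelty for them, and include proofs for completeness. We use two classical results. The first is Prékopa's theorem [8] that marginals of log-concave functions are log-concave. The second is the inequality of Regev and Stephens-Davidowitz [9]: for a lattice $\Gamma$ and a positive definite operator $A$, the function
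$$\rho(x)=\sum_{w\in\Gamma}\exp\big(-\tfrac12\langle w+x,A(w+x)\rangle\big)$$
satisfies $\rho(x)^2\rho(y)^2\le\rho(0)^2\rho(x+y)\rho(x-y)$. Taking logarithms and letting $y\to0$ gives
$$\nabla^2\ln\rho(x)\succeq\nabla^2\ln\rho(0). \tag{3}$$

**Lemma 3.1.** *Let $\Lambda\subset\mathbb R^d$ have rank $d$ and $\mu(\Lambda)\ge1$. There is a random vector $Z\in\mathbb R^d$ such that*
$$\mathbb E\,e^{\langle y,Z\rangle}\le e^{\|y\|^2/4}\quad(y\in\mathbb R^d),\qquad \mathbb E\,e^{2\pi i\langle v,Z\rangle}=0\quad(v\in\Lambda\setminus\{0\}).$$

*Proof.* We use induction on $d$. The dual lattice $\Lambda^*$ has determinant at most $1$. For a positive semidefinite operator $\Sigma$, define
$$q_\Sigma(w)=\sup_y\big(2\langle w,y\rangle-\langle y,\Sigma y\rangle\big),\qquad G(\Sigma)=\ln\sum_{w\in\Lambda^*}e^{-q_\Sigma(w)/2}-\operatorname{tr}\Sigma .$$
Thus $q_\Sigma(w)=\langle w,\Sigma^{-1}w\rangle$ on the range of $\Sigma$, and $q_\Sigma=\infty$ elsewhere.

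Each term of the sum is upper semicontinuous and increasing in $\Sigma$. For $\Sigma=TI$, the sum grows polynomially in $T$. Hence $G$ is upper semicontinuous and tends to $-\infty$ at infinity, so it attains its maximum at some $\Sigma$. Poisson summation gives $G(I/2)\ge\frac d2(\ln\pi-1)>0=G(0)$. The range $W$ of $\Sigma$ is therefore nonzero.

Let $\Gamma=\Lambda^*\cap W$, and let $A$ be the inverse of $\Sigma$ on $W$. Let $B$ be the covariance of the distribution on $\Gamma$ proportional to $e^{-\langle w,Aw\rangle/2}$. Differentiating $G$ among the positive definite operators on $W$ gives $ABA=2I_W$. In particular, $\Gamma$ spans $W$.

With $\rho$ as above, define on $W$ the even function
$$\psi(x)=\tfrac12\langle x,Ax\rangle+\ln\rho(x)=\ln\sum_{w\in\Gamma}e^{-\langle w,Aw\rangle/2-\langle w,Ax\rangle}.$$
By (3), $\nabla^2\psi(x)\succeq\nabla^2\psi(0)=ABA=2I_W$. Moreover $\sum_{w\in\Gamma}e^{-\psi(x+w)}=1$. So a random vector $Z_1\in W$ with density $e^{-\psi}/\det\Gamma$ is uniform modulo $\Gamma$. For $y\in W$,
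$$e^{-\|y\|^2/4}\,\mathbb E\,e^{\langle y,Z_1\rangle}=\frac1{\det\Gamma}\int_W e^{-\|x-y/2\|^2-(\psi(x)-\|x\|^2)}\,dx .$$
This function of $y$ is even, and it is log-concave by Prékopa's theorem. It is therefore at most its value $1$ at $y=0$.

The lattice $\Lambda\cap W^\perp$ spans $W^\perp$. Induction gives a random vector $Z_2\in W^\perp$ for it, with $Z_2=0$ if $W^\perp=0$. Take $Z=Z_1+Z_2$ with independent summands. The first assertion is then clear. If $v\in\Lambda$ is not in $W^\perp$, it defines a nontrivial character of $W/\Gamma$, so $\mathbb E e^{2\pi i\langle v,Z_1\rangle}=0$. If $0\ne v\in\Lambda\cap W^\perp$, then $\mathbb E e^{2\pi i\langle v,Z_2\rangle}=0$. ∎

**Corollary 3.2.** *Let $1/n\le\eta\le1$, and let $\Lambda$ have rank at most $2n$ and $\mu(\Lambda)^2\ge1/\eta$. Then at most $2^{Cn\eta\log(2/\eta)}$ vectors $v\in\Lambda$ satisfy $\|v\|^2\le12n$.*

*Proof.* Apply Lemma 3.1 to $\sqrt\eta\,\Lambda$. Put $r=12\eta n$ and $K=\lceil114r\rceil$. The random variables $e^{2\pi i\langle v,Z\rangle}$ with $v\in\sqrt\eta\,\Lambda$ are orthonormal.

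Suppose that $\|v\|^2\le r$, and write $T=2\pi\langle v,Z\rangle$ and $k=K+1$. The Taylor polynomial of $e^{iT}$ of degree $K$ has mean square error at most
$$\frac{\mathbb E\,T^{2k}}{k!^2}\le\binom{2k}{k}16^{-k}\,\mathbb E\cosh4T\le4^{-k}e^{16\pi^2r}\le\frac14 .$$
So the projection of $e^{iT}$ onto the polynomials in $Z$ of degree at most $K$ has squared norm at least $3/4$. These polynomials form a space of dimension at most $\binom{2n+K}{K}$. By Bessel's inequality there are at most $\frac43\binom{2n+K}{K}$ such $v$, which gives the claim. ∎

The next lemma is standard; see Grayson [10].

**Lemma 3.3.** *The minimum defining $\mu(\Lambda)$ is attained by a sublattice $\Lambda\cap V$, where the subspace $V$ is spanned by lattice vectors and is invariant under every orthogonal map that preserves $\Lambda$.*

*Proof.* We have $\det(M+M')\det(M\cap M')\le\det M\det M'$. Hence the sum of two minimizers is a minimizer. The sum of all minimizers has the required form. ∎

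For $y,z\in F^m$, let $T_{y,z}$ be the signed permutation matrix defined by $(T_{y,z}a)(x)=(-1)^{z\cdot x}a(x+y)$. These matrices span the space of all real $n\times n$ matrices, and $UT_{y,z}U=\pm T_{z,y}$. From now on we write
$$\lambda=2^{\sqrt m/7-1}.$$

**Lemma 3.4.** *For a positive integer $q$, the lattice $L_q=\{a\in\mathbb Z^n:Ha\equiv0\pmod q\}$ has*
$$\det L_q=\prod_{u\in F^m}\frac{q}{\gcd(q,2^{\mathrm{wt}(u)})}. \tag{4}$$
*If $q\ge2^{m/2-1}$, then $\mu(L_q)\ge\lambda$.*

*Proof.* Take tensor powers of the identity
$$\begin{pmatrix}1&1\\1&-1\end{pmatrix}=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&0\\0&-2\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
This shows that $H$ is equivalent over $\mathbb Z$ to the diagonal matrix with entries $2^{\mathrm{wt}(u)}$, which proves (4).

Every $T_{y,z}$ preserves $L_q$, and these matrices have no proper nonzero invariant subspace. Lemma 3.3 therefore gives $\mu(L_q)=(\det L_q)^{1/n}$. Let $S$ be a sum of $m$ independent random signs. Since $\mathbb ES^2=m$ and $\mathbb ES^4\le3m^2$, Hölder's inequality gives $\mathbb E|S|\ge\sqrt{m/3}$. By (4),
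$$\log\mu(L_q)\ge\frac1n\sum_u\max\Big\{0,\frac m2-1-\mathrm{wt}(u)\Big\}\ge\frac{\mathbb E|S|}4-1\ge\frac{\sqrt m}7-1 .$$
∎

## IV. A Bound for Binary Codes

**Theorem 4.1.** *For all $m$ and $0<\varepsilon\le1$,*
$$R_2(m,\varepsilon)\le C\big(\varepsilon^{2/3}\log(2/\varepsilon)+2^{-\sqrt m/4}\big).$$

*Proof.* Put $\sigma=\varepsilon^{2/3}$ and $\tau=\varepsilon^{1/3}$. Since the rate is at most $1$, we may assume that $\sigma\le1/4$ and $\lambda\ge1$. Consider the lattice
$$\Lambda=\big\{\big(a,\ \sigma^{-1}(a-Ug)\big):a,g\in\mathbb Z^n\big\}\subset\mathbb R^n\oplus\mathbb R^n .$$
We first show that
$$\mu(\Lambda)\ge\min\{\sigma^{-1/2},\lambda\}. \tag{5}$$

The maps $T_{y,z}\oplus T_{y,z}$ preserve $\Lambda$. So the subspace $V$ in Lemma 3.3 is invariant under $A\oplus A$ for every matrix $A$. Such a subspace is either the whole space, or is given by $a=0$, or is given by $Ug=\beta a$ for a real number $\beta$. In the first two cases $\mu(\Lambda)$ equals $\sigma^{-1/2}$ and $\sigma^{-1}$, respectively.

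In the third case the lattice $M=\{a\in\mathbb Z^n:\beta Ua\in\mathbb Z^n\}$ has rank $n$, and
$$\mu(\Lambda)=(\det M)^{1/n}\sqrt{1+\sigma^{-2}(1-\beta)^2}.$$
If $|1-\beta|\ge1/2$, this is at least $1/(2\sigma)\ge\sigma^{-1/2}$. Otherwise $\beta2^{-m/2}$ is a positive rational number $p/q$ in lowest terms, and $q=p2^{m/2}/\beta\ge2^{m/2-1}$. Then $M=L_q$, and Lemma 3.4 gives $\mu(\Lambda)\ge\lambda$. This proves (5).

Now let $f$ be a word with PAPR at most $1+\varepsilon$, and put $a=(-1)^f$. Write $Ua=g+e$, where $g\in\{\pm1\}^n$ is nearest to $Ua$. Since $\big||x|-1\big|\le|x^2-1|$, inequality (1) gives $\|e\|_1\le2\varepsilon n$. Round each entry of $e/\tau$ toward zero to obtain $k\in\mathbb Z^n$. Then
$$\|k\|_1\le2\sigma n,\qquad\|e-\tau k\|^2\le\tau\|e\|_1\le2\sigma^2n .$$
By (2), there are at most $2^{Cn\sigma\log(2/\sigma)}$ possibilities for $k$.

If two words have the same $k$, their lattice vectors differ by a vector of squared length
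$$\|a-a'\|^2+\sigma^{-2}\|e-e'\|^2\le4n+8n .$$
Put $\eta=\max\{\sigma,\lambda^{-2}\}$. By (5) and Corollary 3.2, at most $2^{Cn\eta\log(2/\eta)}$ words share a given $k$. Since $\lambda^{-2}\log(2\lambda^2)\le C2^{-\sqrt m/4}$, the theorem follows. ∎

**Corollary 4.2.** *If the lengths of a sequence of binary codes tend to infinity and their PAPRs tend to $1$, then their rates tend to $0$.*

## V. A Bound for Quaternary Codes

The signal of a quaternary word with PAPR close to $1$ may have any phase, so it cannot be rounded as in Section IV. We show that few phases remain possible once the signal is known modulo a large power of $2$.

Call a set of Gaussian integers *thin* if it has at most two elements, or if all its nonzero differences have squared modulus $2n$ or $4n$. In the second case the differences lie in
$$\{\zeta(a+bi):a,b\in\{0,\pm1\}\},\qquad\text{where }\zeta=(1+i)^{m+1}.$$
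A thin set therefore has at most four elements.

The next proof uses the circumradius formula, a classical device in the study of lattice points on circles (see [11]). It also depends on the squared radius being a power of $2$.

**Lemma 5.1.** *There is an absolute constant $c_0>0$ with the following property. Let $m=2\ell+r$ with integers $\ell,r\ge0$. Let $S$ be a set of Gaussian integers, all congruent modulo $2^\ell$, such that $\big||z|^2/n-1\big|\le c_02^{-3r}$ for every $z\in S$. Then $S$ is thin.*

*Proof.* Take distinct $z_1,z_2,z_3\in S$, and put $y_k=z_k/\sqrt n$. By the circumradius formula, the polynomial
$$P=|y_2-y_1|^2|y_3-y_1|^2|y_3-y_2|^2-4\Big(\operatorname{Im}\,\overline{(y_2-y_1)}(y_3-y_1)\Big)^2$$
vanishes whenever $y_1,y_2,y_3$ lie on the unit circle. Our points are within $c_02^{-3r}$ of that circle. Hence $|P|<2^{-3r}$ if $c_0$ is small enough.

In terms of the Gaussian integers $w_k=(z_k-z_1)/2^\ell$ and $\xi=\overline{w_2}w_3$, we have
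$$2^{3r}P=|\xi|^2|w_3-w_2|^2-2^{r+2}(\operatorname{Im}\xi)^2 .$$
The right-hand side is an integer, so it is zero. Write $\xi$ as an integer multiple of $p+qi$ with $\gcd(p,q)=1$. Then
$$(p^2+q^2)\,|w_3-w_2|^2=2^{r+2}q^2 .$$
It follows that $q\ne0$ and that $p^2+q^2$ divides $2^{r+2}$. As $p^2+q^2$ is not divisible by $4$, it equals $1$ or $2$, and $q^2=1$. Thus $|z_3-z_2|^2$ equals $4n$ or $2n$. ∎

**Lemma 5.2.** *Let $\mathcal Q$ be a quaternary code with PAPR less than $2$. If each set $S_u=\{\widehat f(u):f\in\mathcal Q\}$ is thin, then $R(\mathcal Q)\le C2^{-c\sqrt m}$.*

*Proof.* We may assume that $|\mathcal Q|\ge2$ and $\lambda\ge1$. To each $u$ we attach up to two Gaussian integers $\delta_{u,j}$:

- none if $|S_u|=1$;
- the difference of the two elements if $|S_u|=2$;
- $\zeta$ and $i\zeta$ if $|S_u|\ge3$.

Let $I$ be the set of the resulting pairs $(u,j)$. Let $\Lambda\subset\mathbb Z^I$ be the kernel of the homomorphism
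$$\Phi:\mathbb Z^I\to(\mathbb Z[i]/n\mathbb Z[i])^n,\qquad b\mapsto\sum_{(u,j)\in I}b_{u,j}\,\delta_{u,j}\,\chi_u .$$
Fix $f_0\in\mathcal Q$. For each $f\in\mathcal Q$ we can write $\widehat f(u)-\widehat{f_0}(u)=\sum_jb_{u,j}\delta_{u,j}$ with $b\in\{0,\pm1\}^I$. The vector $b$ determines $f$ and has $\|b\|^2\le2n$. It lies in $\Lambda$, because $H\widehat f=n\,i^f$. By Corollary 3.2, it suffices to prove that $\mu(\Lambda)\ge\lambda^{1/4}$.

For each $y\in F^m$, the map $b_{u,j}\mapsto(-1)^{y\cdot u}b_{u,j}$ preserves $\Lambda$, since it only permutes the entries of $\Phi(b)$. The span of these maps contains the projection onto the coordinates belonging to any one $u$. The subspace in Lemma 3.3 thus splits as $V=\bigoplus_uV_u$, where each $V_u$ is spanned by integer vectors. Put $J=\{u:V_u\ne0\}$, so that $\dim V\le2|J|$. Every sublattice of $\mathbb Z^I$ has determinant at least $1$, so
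$$\det(\Lambda\cap V)\ge|\Phi(\mathbb Z^I\cap V)| .$$

For $u\in J$, choose a primitive integer vector in $V_u$. Its image under $\Phi$ is $z_u\chi_u$. Here $z_u$ is either nonzero of modulus less than $2\sqrt{2n}$, or equal to $\zeta(a+bi)$ with $\gcd(a,b)=1$. In both cases $z_u$ is not divisible by $2^{\nu+1}$, where $\nu=\lfloor m/2\rfloor+1$. Hence there is $J'\subseteq J$ with $|J'|\ge|J|/2$ such that either all real parts, or all imaginary parts, of the $z_u$ with $u\in J'$ are not divisible by $2^{\nu+1}$.

Taking that part maps $\Phi(\mathbb Z^I\cap V)$ onto a subgroup of $\mathbb Z_n^n$ that contains $2^\nu\chi_u$ for all $u\in J'$. These vectors generate a group isomorphic to $\mathbb Z^{J'}/(L_q\cap\mathbb Z^{J'})$, where $q=2^{m-\nu}\ge2^{m/2-1}$. Lemma 3.4 now gives
$$\det(\Lambda\cap V)\ge\det(L_q\cap\mathbb Z^{J'})\ge\lambda^{|J'|}\ge\lambda^{(\dim V)/4}.$$
∎

We can now prove the bound for quaternary codes. The second half of the proof describes a word in the order used in successive cancellation. This follows the use of partial Hadamard matrices by Haghighatshoar, Abbe, and Telatar [12].

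**Theorem 5.3.** *For all $m$ and $t\ge0$,*
$$R_4(m,2^{-t})\le C\exp\big(-c\min\{t^2/m,\ \sqrt m\}\big).$$

*Proof.* Since $R_4(m,\varepsilon)$ is at most $2$ and is nondecreasing in $\varepsilon$, we may assume that $m$ is large and that $\sqrt m\le t\le m$. Put $\kappa=t^2/m$. Choose an integer $r\equiv m\pmod2$ with $t/8\le r\le t/7$, and put $\ell=(m-r)/2$. For large $m$ we have $2^{-t/2}\le c_02^{-3r}$.

Call $u$ *bad* for a codeword $f$ if $\big||\widehat f(u)|^2/n-1\big|>2^{-t/2}$. By (1), at most $2^{1-t/2}n$ positions are bad. Recording the bad positions and the values of $\widehat f$ there takes at most $Cm2^{-t/2}n\le C2^{-c\sqrt m}n$ bits. It therefore suffices to bound the rate of a code in which all words have the same record.

*Case 1: $\kappa\ge256\ln m$.* By (4), applied to real and imaginary parts, the logarithm of the number of possibilities for $\widehat f$ modulo $2^\ell$ is at most
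$$2\sum_u\max\{0,\ell-\mathrm{wt}(u)\}\le mn\,e^{-r^2/(2m)}\le n\,e^{-\kappa/256}.$$
The first inequality here is Hoeffding's. Among the words with given residues, the values of $\widehat f(u)$ form a thin set for every $u$. At a bad position there is only one value, and elsewhere Lemma 5.1 applies. Lemma 5.2 finishes this case.

*Case 2: $\kappa<256\ln m$.* Put $s=\lceil\kappa\rceil+1$. Define the *height* of a binary string $p$ of length $k\le m$ to be $2\,\mathrm{wt}(p)-k$. Call $p$ *stopped* if it has height $s$ and no proper prefix has height $s$. Call $u\in F^m$ *free* if none of its prefixes, including $u$ itself, is stopped. The stopped and free strings form a complete prefix code.

For $p\in F^k$, define
$$f_p(y)=\sum_{x\in F^k}(-1)^{p\cdot x}\,i^{f(x,y)},\qquad y\in F^{m-k}.$$
The transform of $f_p$ is $\widehat f(p,\cdot)$. So these two vectors determine each other, and $\|f_p\|^2\le2n$.

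We reveal $f_p$ for the stopped and free strings $p$ in lexicographic order. Summing over the $p'\in F^k$ whose support lies in that of $p$, we have
$$\sum_{p'}(-1)^{\mathrm{wt}(p')}f_{p'}(y)=\sum_{x\in F^k}i^{f(x,y)}\prod_{j:\,p_j=1}\big(1-(-1)^{x_j}\big)\equiv0\pmod{2^{\mathrm{wt}(p)}}.$$
Every such $p'\ne p$ precedes $p$. So $f_p$ is already known modulo $2^{\mathrm{wt}(p)}$ when its turn comes.

Suppose that $p$ is stopped. Two candidates for $f_p$ differ by $2^{\mathrm{wt}(p)}w$, where $w$ has Gaussian integer entries and
$$\|w\|^2\le8n4^{-\mathrm{wt}(p)}=8\cdot2^{-s}2^{m-k}.$$
For integer vectors $\|w\|_1\le\|w\|^2$. By (2), revealing $f_p$ costs at most $Cs2^{-s}2^{m-k}$ bits. All stopped strings together cost at most $Cs2^{-s}n$ bits.

Suppose that $u$ is free and has height $-j$, so that $j>-s$. If $j\le r$, then $\mathrm{wt}(u)\ge\ell$. By Lemma 5.1 there are at most four candidates for $f_u=\widehat f(u)$, and only one if $u$ is bad. If $j>r$, the candidates lie in a coset of $2^{(m-j)/2}\mathbb Z[i]$ and have modulus at most $\sqrt{2n}$. There are then at most $C2^j$ of them.

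Let $\pi_j$ be the probability that a sum of $m$ independent random signs equals $j$. Then $\pi_j\le Cm^{-1/2}e^{-j^2/(4m)}$. By the reflection principle, exactly $n(\pi_j-\pi_{j+2s})$ free strings have height $-j$. Telescoping gives
$$\sum_{j>-s}(\pi_j-\pi_{j+2s})=\sum_{-s<j\le s}\pi_j\le\frac{Cs}{\sqrt m},$$
$$\sum_{j>r}j(\pi_j-\pi_{j+2s})=\sum_{r<j\le r+2s}j\pi_j+2s\sum_{j>r+2s}\pi_j\le Cs\,e^{-r^2/(8m)}.$$
The rate is therefore at most $Cs\big(2^{-s}+m^{-1/2}+e^{-r^2/(8m)}\big)$. In the present case $m^{-1/2}\le e^{-\kappa/512}$, so this is at most $Ce^{-c\kappa}$. ∎

## VI. Codes of Positive Rate

We use Spencer's theorem [13] in the following form. Every real matrix $A$ with $M$ rows, at most $M$ columns, and entries in $[-1,1]$ admits a sign vector $x$ with $\|Ax\|_\infty\le C\sqrt M$.

Spencer also showed that such vectors are exponentially numerous, and Sharif and Hassibi [14] applied his theorem to multicarrier signals. The next lemma is a version of this argument for the Walsh–Hadamard matrix $H_M$ of order $M$.

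**Lemma 6.1.** *There are absolute constants $\Delta\ge1$ and $\delta>0$ such that, for every large power of two $M$, there is a set $\mathcal B\subset\{\pm1\}^M$ with $|\mathcal B|\ge2^{\delta M}$, minimum Hamming distance at least $\delta M$, and $\|H_Mb\|_\infty^2\le\Delta M$ for all $b\in\mathcal B$.*

*Proof.* Classify the vectors $s\in\{\pm1\}^M$ by the integer vector nearest to $H_Ms/(D\sqrt M)$, where $D$ is a large constant. An integer nearest to $y$ has absolute value at most $4y^2$. By Parseval's identity, the rounded vector thus has $\ell_1$-norm at most $4M/D^2$. By (2), we can fix $D$ so that there are at most $e^{M/16}$ classes.

A Hamming ball of radius $M/4$ has at most $2^Me^{-M/8}$ elements. So for at least half of all $s$ there is an $s'$ in the same class at distance greater than $M/4$. The vector $d=(s-s')/2$ has entries $0,\pm1$, and satisfies $\langle d,s\rangle>M/4$ and $\|H_Md\|_\infty\le D\sqrt M$.

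Fill the zeros of $d$ with a sign vector given by Spencer's theorem, negated if necessary so that its inner product with $s$ is nonnegative. The result $b\in\{\pm1\}^M$ has $\|H_Mb\|_\infty\le C\sqrt M$ and $\langle b,s\rangle>M/4$. Each $b$ arises from at most $2^Me^{-M/32}$ vectors $s$, so we obtain at least $\frac12e^{M/32}$ different $b$. A greedy choice among them gives $\mathcal B$. ∎

Schmidt [15] proved that the least PAPR of a binary word of length $2^m$ tends to $1$ as $m\to\infty$. He did so by completing a structured word with the help of Spencer's theorem. The following construction borrows this idea. In the quaternary case the completion is transmitted in quadrature, so that it affects the amplitude only to second order.

**Construction 6.2.** Write $m=2k+m_1$, and let $h$ be a binary word of length $2^{m_1}$. Let $X\subseteq F^k$ be a coordinate subspace of size $p2^k$. For $x,y\in F^k$ and $z\in F^{m_1}$, put
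$$a(x,y,z)=\begin{cases}(-1)^{x\cdot y+h(z)}&\text{if }x\notin X,\\0&\text{if }x\in X.\end{cases}$$
Summing first over $y$ shows that $\|Ha\|_\infty^2\le n\,\mathrm{PAPR}(h)$.

Take $\mathcal B$ from Lemma 6.1 with $M=pn$. Place each $b\in\mathcal B$ on the subspace $x\in X$, and extend it by zero, so that $\|Hb\|_\infty^2\le\Delta pn$. The vectors $a+ib$ represent a quaternary code, and the vectors $a+b$ represent a binary code. Since $Ha$ and $Hb$ are real, their PAPRs are at most
$$\mathrm{PAPR}(h)+\Delta p\qquad\text{and}\qquad\Big(\sqrt{\mathrm{PAPR}(h)}+\sqrt{\Delta p}\Big)^2,$$
respectively. Both codes have rate at least $\delta p$ and minimum distance at least $\delta pn$.

**Theorem 6.3.** *Let $0<\varepsilon\le1$.*

*a) For every $m$, there is a quaternary code with PAPR at most $1+\varepsilon$, rate at least $c\varepsilon$, and minimum Lee distance at least $c\varepsilon n$.*

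*b) For every even $m$, and for every odd $m$ that is large enough in terms of $\varepsilon$, there is a binary code with PAPR at most $1+\varepsilon$, rate at least $c\varepsilon^2$, and minimum Hamming distance at least $c\varepsilon^2n$.*

*Proof.* Put $\theta=\varepsilon$ in a) and $\theta=\varepsilon^2/9$ in b), and first let $m=2k$. If $m$ is large and $\theta\ge\Delta2^{-k}$, use Construction 6.2 with $m_1=0$ and $\theta/2<\Delta p\le\theta$. Otherwise $\theta\le C2^{-k}$. Then use the Maiorana–McFarland words $2x\cdot y+g(x)$ in a) and $x\cdot y+g(x)$ in b), with $g$ arbitrary. These form constant-amplitude codes whose rate and relative distance are at least $2^{-k}$.

Now let $m$ be odd. In a), replace each word $f(x)$ of a code of length $2^{m-1}$ by $f(x)+z$, where $z\in\{0,1\}$ is a new variable. This multiplies the signal by $1\pm i$. It preserves the PAPR, halves the rate, and doubles the distance. In b), use [15] to choose an odd $m_1$ and a word $h$ with $\mathrm{PAPR}(h)\le1+\varepsilon/9$. Then apply Construction 6.2 with $p$ as before. ∎

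## VII. Final Remarks

Table I summarizes the results. For binary codes and fixed $\varepsilon$, the best asymptotic rate is positive and lies between two powers of $\varepsilon$. Equivalently, for small fixed $\varepsilon$ and large $m$, the number of Boolean functions with nonlinearity at least $2^{m-1}-(1+\varepsilon)2^{m/2-1}$ is $2^{\varepsilon^{\Theta(1)}2^m}$.

**Table I. Largest rate of a code of length $2^m$**

| Alphabet | PAPR at most | Lower bound | Upper bound |
|---|---|---|---|
| quaternary | $1+2^{-t}$ | $c2^{-t}$ | $C\exp(-c\min\{t^2/m,\sqrt m\})$ |
| binary ($m$ even or large) | $1+\varepsilon$ | $c\varepsilon^2$ | $C(\varepsilon^{2/3}\log(2/\varepsilon)+2^{-\sqrt m/4})$ |

The bounds do not meet. We expect that, for fixed $\varepsilon$ and $m\to\infty$, the orders $\varepsilon$ and $\varepsilon^2$ in Theorem 6.3 are the true ones, but we have not proved this. For quaternary codes we do not know whether the rate tends to zero whenever the PAPR tends to $1$, since Theorem 5.3 requires $t/\sqrt m\to\infty$. For constant-amplitude codes, a wide gap remains between the upper bound $C2^{-c\sqrt m}$ and the known rate of order $m2^{-m/2}$.
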